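\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fN}{\mathfrak N}
\newcommand{\rb}{\overline{\rho}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tate}{Tate}

\title{On Fermat's Last Theorem over $\Q(\sqrt{-3})$}
\author{Claude}
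\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over $K=\Q(\sqrt{-3})$, the Fermat equation $x^n+y^n=z^n$ has a solution in sixth roots of unity whenever $n$ is prime to $6$. Assuming Serre's modularity conjecture over $K$, we prove that for every $n\geq 3$ there is, up to scaling, no other solution with $xyz\neq 0$. The main step is unconditional: an elliptic curve over $K$ with full $2$-torsion and non-zero $j$-invariant has absolutely irreducible mod $p$ Galois representation for every prime $p\geq 7$.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Wiles \cite{Wiles}, there has been a sustained effort to solve the Fermat equation over fields larger than $\Q$. The plan is the same in each case. A putative solution with prime exponent $p$ gives a Frey elliptic curve. One shows that the mod $p$ representation of this curve is absolutely irreducible, deduces that it comes from a modular form of small level, and then rules out all such forms. Jarvis and Meekin \cite{JM} carried this out over $\Q(\sqrt2)$. For large exponents, Freitas and Siksek \cite{FS} treated five-sixths of the real quadratic fields, and Freitas and Kraus \cite{FK} have recently treated a set of density one.

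Over imaginary quadratic fields, the passage to a form of small level is supplied by Serre's modularity conjecture. Assuming this conjecture and a conjecture of Eichler--Shimura type, \c{S}eng\"un and Siksek \cite{SS} proved Fermat's Last Theorem for large prime exponents over the imaginary quadratic fields in which $2$ ramifies. Assuming Serre's conjecture alone, \c{T}urca\c{s} \cite{T1} proved it for all primes $p\geq5$ over $\Q(i)$, $\Q(\sqrt{-2})$ and $\Q(\sqrt{-7})$.

The field $\Q(\sqrt{-3})$ has a special place in this subject, because there the equation does have solutions. If $\omega$ is a primitive cube root of unity, then
\[
1^p+\omega^p+(\omega^2)^p=0\qquad\text{for all primes }p\geq5 .
\]
For this reason, fields containing $\omega$ are excluded from the asymptotic Fermat conjecture \cite{FKS}. These solutions are expected to give the only points of degree two on the Fermat curve of exponent $p$ (see \cite{DK}). Gross and Rohrlich \cite{GR} proved this for $p=5,7,11$.

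The Frey curve of $(1,\omega,\omega^2)$ has complex multiplication by the ground field, so its mod $p$ representation is absolutely reducible for every $p$. Serre's conjecture says nothing about such representations, and so it has not sufficed to solve the equation, even for large $p$. \c{T}urca\c{s} \cite{T2} used it to exclude coprime solutions with $2\mid xyz$ for $p\geq19$. To treat the other solutions for large $p$, he also had to assume Serre's \emph{uniformity} conjecture. Najman and \c{T}urca\c{s} \cite{NT} obtained absolute irreducibility for large $p$ under additional conditions on $p$ or on the solution. In this paper we settle the question of absolute irreducibility over $\Q(\sqrt{-3})$ for all $p\geq 7$, and we apply the answer to all exponents.

\subsection{Our results}
Throughout, $K=\Q(\sqrt{-3})$ and $\OO_K=\Z[\omega]$. We consider the equation
\begin{equation}\label{eq:fermat}
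x^n+y^n=z^n,\qquad x,y,z\in K,\quad xyz\neq0 .
\end{equation}

\begin{theorem}\label{thm:fermat}
Assume Serre's modularity conjecture over $K$ (Conjecture~\ref{conj:serre}), and let $n\geq3$. If $\gcd(n,6)>1$, then \eqref{eq:fermat} has no solution. If $\gcd(n,6)=1$, then its solutions are given by
\[
(x:y:z)=(\omega:\omega^2:-1)\quad\text{and}\quad(x:y:z)=(\omega^2:\omega:-1).
\]
\end{theorem}

Theorem~\ref{thm:fermat} is conditional, on the same single conjecture as the result of \cite{T1} for $\Q(i)$. It rests on the next theorem, which assumes no conjecture.

\begin{theorem}\label{thm:irred}
Let $E$ be an elliptic curve over $K$ with $E[2]\subset E(K)$ and $j(E)\neq0$. Then $\rb_{E,p}$ is absolutely irreducible for every prime $p\geq7$.
\end{theorem}

This is the analogue over $K$ of the consequence of Mazur's work \cite{Mazur} that is used over $\Q$. As explained above, the hypothesis $j(E)\neq0$ is necessary for every $p$.

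If $\rb_{E,p}$ is absolutely reducible, its image lies in a Borel subgroup or in a non-split Cartan subgroup. In both cases we show that $j(E)$ is integral. We follow Mazur's strategy, and we use the observation of Darmon and Merel \cite{DM} that an auxiliary isogeny makes it applicable to non-split Cartan subgroups. Two things are needed.

The first is a supply of modular abelian varieties with finitely many points over $K$, and not merely over $\Q$. We obtain them from the special point attached to $\Z[\omega]$ on a definite quaternion algebra. Such points were introduced by Gross \cite{Gross} and were combined with Mazur's method by Parent \cite{Parent}.

The second is a differential on one of these varieties whose first Fourier coefficient is a unit at a given prime $\ell$. In the non-split Cartan case this coefficient is a character sum, and for any one newform it might vanish modulo $\ell$. We therefore treat all the newforms at once. If all these coefficients vanished, a certain element of the group algebra of $\PGL_2(\F_p)$ would be zero modulo $\ell$. We show that it is not, by intersecting a circle with a line in the finite upper half plane.

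Theorem~\ref{thm:fermat} then follows along the lines of \cite{SS,T1,T2}. In place of a machine computation of Bianchi eigenforms, we use the known order of the automorphism group of a regular polytope.

\section{Preliminaries}

The field $K$ has class number one, and its units are the sixth roots of unity. The only ramified prime is $3$, and the primes congruent to $2$ modulo $3$ are inert. From now on $p\geq7$ is a prime, and $\chi_p$ is the mod $p$ cyclotomic character of the absolute Galois group $G_K$.

\subsection{Serre's conjecture}
For a non-zero ideal $\fN$ of $\OO_K$, let $\Gamma_0(\fN)\subset\PGL_2(\OO_K)$ consist of the classes of matrices that are upper triangular modulo $\fN$. Let $Y_0(\fN)$ be the quotient of hyperbolic $3$-space by $\Gamma_0(\fN)$. A \emph{weight two mod $p$ eigenform of level $\fN$} is a system $\theta$ of eigenvalues of the Hecke operators $T_\fq$, for $\fq\nmid p\fN$, that occurs in $H^i(Y_0(\fN),\overline{\F}_p)$ for some $i$. The following is the form of Serre's conjecture used in \cite{SS,T1,FKS}.

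\begin{conjecture}\label{conj:serre}
Let $\rb:G_K\to\GL_2(\overline{\F}_p)$ be continuous and irreducible, with determinant $\chi_p$, and finite flat at the primes above $p$. Let $\fN$ be the prime-to-$p$ part of its Artin conductor. Then some weight two mod $p$ eigenform $\theta$ of level $\fN$ satisfies
\begin{equation}\label{eq:attached}
\Tr\rb(\Frob_\fq)=\theta(T_\fq)\qquad\text{for all primes }\fq\nmid p\fN .
\end{equation}
\end{conjecture}

\subsection{The Frey curve}
Let $A,B,C\in\OO_K$ be non-zero and pairwise coprime, with $A+B+C=0$. The curve
\[
E_{A,B,C}:\ Y^2=X(X-A)(X+B)
\]
has invariants $c_4=16(A^2+AB+B^2)$ and $\Delta=16(ABC)^2$. At a prime not dividing $2$ this model is minimal. The reduction there is multiplicative if the prime divides $ABC$, and good otherwise. Every elliptic curve over $K$ with full $2$-torsion is a quadratic twist of some $E_{A,B,C}$.

\begin{lemma}\label{lem:frey}
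Let $a,b,c\in\OO_K$ be non-zero and pairwise coprime, with $a^p+b^p+c^p=0$ and $2\nmid ac$. Put $E=E_{a^p,b^p,c^p}$. Then $\rb_{E,p}$ has determinant $\chi_p$ and is finite flat at the primes above $p$, and the prime-to-$p$ part of its conductor divides $16$.
\end{lemma}

\begin{proof}
The determinant is given by the Weil pairing. Away from $2$, the curve is semistable and the valuations of its minimal discriminant are divisible by $p$. Hence $\rb_{E,p}$ is unramified outside $2p$ and finite flat above $p$, as in \cite{Serre}.

It remains to show that the conductor exponent of $E$ at the inert prime $2$ is at most $4$. If $2\nmid b$, then $v_2(\Delta)=4$, and this follows from the formula of Ogg and Saito \cite[IV.11]{Sil}. Suppose that $2\mid b$, and put $u=-(b/a)^p$, so that $v_2(u)\geq7$. Then $E$ is the twist by $-a^p$ of the curve $Y^2=X(X+1)(X+u)$. The latter has the model
\[
Y^2+XY=X^3+\tfrac u4X^2+\tfrac u{16}X,
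\]
so it has multiplicative reduction at $2$. Since $-a^p$ is a $2$-adic unit, the twisting character has conductor exponent at most $2$. Thus $E$ has conductor exponent at most $4$.
\end{proof}

\subsection{Abelian varieties of rank zero over $K$}\label{sec:rank}
For a classical newform $f=\sum a_nq^n$ of weight two and trivial character, let $A_f/\Q$ be the associated abelian variety and $\pi_f$ the associated automorphic representation.

Let $D$ be a prime that is inert in $K$, and let $\mathcal B$ be the quaternion algebra over $\Q$ ramified exactly at $D$ and $\infty$. Fix an embedding $K\subset\mathcal B$. A hat denotes the tensor product with $\widehat\Z$. By a \emph{quaternionic form} we mean a complex function on $\mathcal B^\times\backslash\widehat{\mathcal B}^\times/\widehat\Q^\times$ that is right invariant under an open subgroup.

The space of quaternionic forms is a direct sum of irreducible representations $\Pi$ of $\widehat{\mathcal B}^\times$. The one-dimensional $\Pi$ factor through the reduced norm. By Jacquet--Langlands \cite{JL}, every other $\Pi$ corresponds to a newform $f$ of weight two and trivial character, with $\pi_{f,r}\cong\Pi_r$ for all primes $r\neq D$. If the units of the maximal order of $\mathcal B_D$ fix a non-zero vector of $\Pi$, then $D$ divides the level of $f$ exactly once.

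\begin{lemma}\label{lem:rank}
Let $\Pi$ correspond to the newform $f$. Suppose that $\Pi$ contains a function $\varphi$ that is right invariant under $\widehat\OO_K^\times$ and satisfies $\varphi(1)\neq0$. Then $A_f(K)$ is finite.
\end{lemma}

\begin{proof}
We have $\widehat K^\times=K^\times\widehat\OO_K^\times$, so $\varphi$ is a non-zero constant on $\widehat K^\times$. In particular its integral over $K^\times\backslash\widehat K^\times/\widehat\Q^\times$ is non-zero. By Waldspurger's theorem \cite{Wal}, the non-vanishing of this period implies that
\[
L(f,1)\,L(f\otimes\chi_{-3},1)\neq0,
\]
where $\chi_{-3}$ is the quadratic character of $K$. By the theorems of Kolyvagin--Logachev \cite{KL} and Kato \cite[Corollary~14.3]{Kato}, both $A_f$ and its twist by $\chi_{-3}$ then have finitely many rational points.
\end{proof}

\subsection{Integration near a cusp}\label{sec:int}
Let $\fl$ be a prime of $K$, of residue characteristic $\ell$. Fix an isomorphism $\C\cong\overline\Q_\ell$ that induces $\fl$ on $K$, and normalize the valuation $v$ by $v(\ell)=1$. Let $R$ be the valuation ring of $\overline\Q_\ell$, with maximal ideal $\fm$ and residue field $k=\overline\F_\ell$. If the level of a newform $f$ divides $M$, we write $\eta_f=\sum a_nq^n\,dq/q$ for the corresponding differential on $X_0(M)$. We use Mazur's argument in the following form.

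\begin{lemma}\label{lem:int}
Suppose that $A_f(K)$ is finite. Let $\iota_1,\dots,\iota_m$ be analytic maps from the $\ell$-adic open unit disc to $X_0(M)$, each sending $0$ to a cusp, and suppose that
\[
\sum_i\iota_i^*\eta_f=\sum_{n\geq1}b_nz^n\,\frac{dz}z\qquad\text{with all }b_n\in R .
\]
Suppose also that the divisor $\sum_i(\iota_i(z_0))$ is defined over $K$ for some $z_0\neq0$ with $v(z_0)>1/(\ell-1)$. Then $b_1\in\fm$.
\end{lemma}

\begin{proof}
The divisor $\sum_i\big((\iota_i(z_0))-(\iota_i(0))\big)$ is the sum of a $K$-rational divisor and a cuspidal divisor, both of degree zero. By the hypothesis and the Manin--Drinfeld theorem, its image in $A_f$ is a torsion point. Since $\eta_f$ comes from $A_f$, the $\ell$-adic abelian integral of $\eta_f$ over this divisor vanishes. On an open disc the abelian integral is computed by termwise integration, whatever the reduction of the curve (see \cite[\S3]{KRZ}). Hence $\sum b_nz_0^n/n=0$, that is,
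\[
b_1=-\sum_{n\geq2}b_n\frac{z_0^{\,n-1}}n .
\]
Since $v(n)\leq(n-1)/(\ell-1)$, every term on the right lies in $\fm$.
\end{proof}

We write $\Tate(t)$ for the Tate curve with parameter $t$. Let $E/K$ have full $2$-torsion, and suppose that $v(j(E))<0$. Then over $K_\fl$ the curve $E$ is a twist of some $\Tate(t)$ by a character of order at most two \cite[V.5]{Sil}. This Tate curve also has full $2$-torsion, so $t$ is a square in $K_\fl$. Thus $v(t)\geq2$ if $\ell\neq3$, and $v(t)\geq1$ if $\ell=3$. In all cases,
\begin{equation}\label{eq:tate}
v(t)\geq1\qquad\text{and}\qquad v(t)>\frac1{\ell-1}.
\end{equation}
We identify $E$ with $\Tate(t)$ over $\overline\Q_\ell$. The subgroup $\mu_2$ is then defined over $K$, as is every subgroup of $E[2]$.

\section{Absolutely reducible Galois representations}

In this section, $E$ is an elliptic curve over $K$ with $E[2]\subset E(K)$.

\subsection{The Borel case}

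\begin{proposition}\label{prop:borel}
If $\rb_{E,p}$ is reducible over $\F_p$, then $j(E)\in\OO_K$.
\end{proposition}

\begin{proof}
We first find a newform $f$ of level dividing $2p$ with $A_f(K)$ finite. In the notation of \S\ref{sec:rank}, choose $D$ and an order $\mathcal R\supset\OO_K$ of $\mathcal B$ as follows.
\begin{itemize}
\item If $p\equiv1\pmod3$, let $D=2$ and let $\mathcal R$ be an Eichler order of level $p$. It can be chosen to contain $\OO_K$ because $p$ splits in $K$.
\item If $p\equiv2\pmod3$, let $D=p$ and let $\mathcal R$ be a maximal order.
\end{itemize}
By Eichler's formula, the finite set $\mathcal B^\times\backslash\widehat{\mathcal B}^\times/\widehat{\mathcal R}^\times$ has mass $(p+1)/12$ in the first case and $(p-1)/12$ in the second. Both exceed $1/3$. The identity class has mass $1/|\mathcal R^\times/\{\pm1\}|\leq1/3$, since $\omega\in\mathcal R$. So there are at least two classes, and some function on this set is orthogonal to the constants and non-zero at $1$.

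The component of this function in some $\Pi$ is then non-zero at $1$. The reduced norm maps $\widehat{\mathcal R}^\times$ onto $\widehat\Z^\times$, so the constants form the only one-dimensional representation with an $\widehat{\mathcal R}^\times$-fixed vector. Hence $\Pi$ corresponds to a newform $f$, whose level divides $2p$. By Lemma~\ref{lem:rank}, $A_f(K)$ is finite.

Now suppose that $v(j(E))<0$ at some prime $\fl$, and let $H\subset E$ be a $K$-rational subgroup of order $p$. If $H\neq\mu_p$, then $H$ is generated by a $p$-th root $t'$ of $t$. In that case $E/H=\Tate(t')$, and the $K$-rational subgroup $E[p]/H$ is $\mu_p$. As $E/H$ also has full $2$-torsion, we may assume that $H=\mu_p$.

Define $\iota(z)=(\Tate(z),\mu_{2p})\in X_0(2p)$. Then $\iota(t)$ is a $K$-rational point, and $\iota^*\eta_f=\sum a_nz^n\,dz/z$. By \eqref{eq:tate} and Lemma~\ref{lem:int} we get $a_1\in\fm$. This is impossible, since $a_1=1$.
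\end{proof}

\subsection{The non-split Cartan case}

\begin{proposition}\label{prop:cartan}
If $\rb_{E,p}$ is irreducible over $\F_p$ but reducible over $\overline\F_p$, then $j(E)\in\OO_K$.
\end{proposition}

The proof occupies the rest of this section. Under the hypothesis, the image of $\rb_{E,p}$ lies in a non-split Cartan subgroup. Suppose, for a contradiction, that $v(j(E))<0$ at some prime $\fl$. We use the notation of \S\ref{sec:int}.

\begin{lemma}\label{lem:local}
We have $p\equiv2\pmod3$ and $\ell\geq2p-1$.
\end{lemma}

\begin{proof}
Suppose that $p$ splits in $K$. The Cartan subgroup is abelian of order prime to $p$. By local class field theory for $\Q_p$, the image of an inertia group above $p$ is therefore a quotient of $\F_p^\times$. An element of $\F_{p^2}^\times$ of order dividing $p-1$ is a scalar, so $\det\rb_{E,p}$ takes only square values on this inertia group. But $\chi_p$ maps it onto $\F_p^\times$. Hence $p$ is inert.

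The decomposition group at $\fl$ preserves the line $\mu_p\subset E[p]$, and the ratio of its two diagonal characters is $\chi_p$. An element of a non-split Cartan subgroup that preserves a line is a scalar. So $\chi_p$ is trivial on the decomposition group, that is, $\mu_p\subset K_\fl$. As $p$ is unramified in $K$, this forces $\ell\neq p$ and $\ell\equiv\pm1\pmod p$. Neither $p-1$ nor $p+1$ is prime, so $\ell\geq2p-1$.
\end{proof}

Put $G=\PGL_2(\F_p)$. By the lemma, $\ell\nmid|G|$. Hence $k[G]$ is semisimple, and its simple modules are the reductions $\overline\sigma$ of the irreducible representations $\sigma$ of $G$ over $\overline\Q_\ell\cong\C$.

Fix a primitive $p$-th root of unity $\zeta$ and a $p$-th root $z_0$ of $t$. By \eqref{eq:tate} and Lemma~\ref{lem:local},
\begin{equation}\label{eq:z0}
v(z_0)\geq\frac1p>\frac1{\ell-1}.
\end{equation}
We write $\rb_{E,p}$ in the basis $(\zeta,z_0)$ of $E[p]$, and we introduce three subgroups of $G$.
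\begin{itemize}
\item Let $\widetilde T\subset\GL_2(\F_p)$ be the non-split Cartan subgroup containing the image of $\rb_{E,p}$. Let $T$ be its image in $G$, a cyclic group of order $p+1$.
\item Let $N$ be the group of matrices $n_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, with the character $\psi(n_x)=\zeta^x$.
\item Take $D=2$ in \S\ref{sec:rank}, and let $\mathcal R\supset\OO_K$ be a maximal order. It is isomorphic to the Hurwitz order, so it has class number one and $\mathcal R^\times/\{\pm1\}\cong A_4$. Since $p$ is inert in $K$ and all non-split Cartan subgroups are conjugate, we can choose an isomorphism $\mathcal R/p\mathcal R\cong M_2(\F_p)$ that takes $(\OO_K/p\OO_K)^\times$ to $\widetilde T$. Let $W$ be the image of $\mathcal R^\times$ in $G$.
\end{itemize}
A unit of $\mathcal R$ other than $\pm1$ has characteristic polynomial of discriminant $-3$ or $-4$, so it is not a scalar modulo $p$. Thus $W\cong A_4$. The cyclic group $W\cap T$ contains the image of $\omega$, so it has order $3$.

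In $R[G]$ we have the idempotents
\[
e_T=\frac1{p+1}\sum_{s\in T}s,\qquad e_W=\frac1{12}\sum_{w\in W}w,\qquad e_\psi=\frac1p\sum_{n\in N}\psi(n)^{-1}n .
\]

\begin{lemma}\label{lem:vanish}
Let $\sigma$ be an irreducible representation of $G$ with $\dim\sigma>1$ and $e_We_T\sigma\neq0$. Then $e_\psi e_T\overline\sigma=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a newform attached to $\sigma$.}
Since $\widehat{\mathcal B}^\times=\mathcal B^\times\widehat{\mathcal R}^\times$, reduction modulo $p$ turns every function on $W\backslash G$ into a quaternionic form. Choose a $G$-invariant inner product on $\sigma$ and a vector $u\in\sigma^T$ with $e_Wu\neq0$. The function
\[
\varphi(g)=\langle gu,e_Wu\rangle
\]
is left $W$-invariant and right $T$-invariant, and its right translates span a copy of $\sigma$. Moreover $\varphi(1)=\|e_Wu\|^2\neq0$.

The component of $\varphi$ in some $\Pi$ is therefore non-zero at $1$. This component is invariant under $\widehat\OO_K^\times$ and again generates $\sigma$, so $\Pi$ is not one-dimensional. By Lemma~\ref{lem:rank}, $\Pi$ corresponds to a newform $f$ with $A_f(K)$ finite.

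Let $V$ be the space of vectors of $\pi_{f,p}$ fixed by $1+pM_2(\Z_p)$. It is a representation of $G$ containing $\sigma$. So $\pi_{f,p}$ has depth zero, and the level of $f$ divides $2p^2$. By the classification of depth zero representations, $V$ is either irreducible and cuspidal or is contained in a principal series representation of $\GL_2(\F_p)$. Hence either $V=\sigma$, or $V$ is the sum of $\sigma$ and a one-dimensional representation.

\emph{Step 2: a lattice of differentials.}
Let $\mathcal X$ be the compactified modular curve of triples $(E',H,(P_1,P_2))$, where $H\subset E'$ has order $2$ and $(P_1,P_2)$ is a basis of $E'[p]$. The group $\GL_2(\F_p)$ acts on $\mathcal X$ on the right, and on its differentials on the left by pull-back. Let $\beta:\mathcal X\to X_0(2p^2)$ send such a triple to the cyclic isogeny
\[
E'/\langle P_2\rangle\longrightarrow E'\longrightarrow E'/(H+\langle P_1\rangle),
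\]
where the first arrow is dual to the quotient map. This morphism is defined over $\Z[1/2p]$ and is invariant under scalar matrices.

Put $h_0=\beta^*\eta_f$ and $\Lambda=R[G]h_0$. In automorphic terms, $h_0$ is a translate at $p$ of the new vector of $\pi_f$, so $\Lambda\otimes_R\overline\Q_\ell$ is a subrepresentation of $V$. (All representations of $G$ are self-dual, so this does not depend on conventions.)

We expand differentials along the disc
\[
P(z)=\big(\Tate(z^p),\ \mu_2,\ (\zeta,z)\big)
\]
in $\mathcal X$, writing $h=\sum_{n\geq1}b_n(h)z^n\,dz/z$. Since $\ell\nmid2p$, the $q$-expansion principle \cite[\S1.6]{Katz} shows that $\eta_f$ is a regular differential on $X_0(2p^2)$ over $R$. Hence $b_n(\Lambda)\subset R$ for all $n$. We have
\[
\beta(P(z))=(\Tate(z),\mu_{2p^2})\qquad\text{and}\qquad P(z)n_x=P(\zeta^xz).
\]
The first identity gives $b_1(h_0)=1$. The second gives $b_1(nh)=\psi(n)b_1(h)$ for $n\in N$, so that $b_1=b_1\circ e_\psi$.

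Let $\Lambda_\sigma$ be the $\sigma$-isotypic part of $\Lambda$. It is a direct summand, since $\ell\nmid|G|$. The functional $b_1$ vanishes on any one-dimensional constituent, because $N$ acts trivially there. It follows that $b_1(\Lambda_\sigma)=R$. Thus $\Lambda_\sigma/\fm\Lambda_\sigma\cong\overline\sigma$, and $b_1$ induces a non-zero functional $\overline b_1$ on $\overline\sigma$. By the uniqueness of Whittaker models for $\GL_2(\F_p)$, the space $e_\psi\overline\sigma$ is a line. Therefore
\begin{equation}\label{eq:kernel}
\ker\overline b_1=\ker\big(e_\psi:\overline\sigma\to\overline\sigma\big).
\end{equation}

\emph{Step 3: the rational point.}
The point $P(z_0)$ is $(E,\mu_2,(\zeta,z_0))$. An element $\gamma\in G_K$ sends it to $P(z_0)\rb_{E,p}(\gamma)$, and $\rb_{E,p}(\gamma)\in\widetilde T$. Hence for each $g\in G$ the divisor
\[
\sum_{s\in T}\big(\beta(P(z_0)sg)\big)
\]
on $X_0(2p^2)$ is defined over $K$. By \eqref{eq:z0}, Lemma~\ref{lem:int} applies to the maps $z\mapsto\beta(P(z)sg)$, $s\in T$. It gives $b_1(e_Tgh_0)\in\fm$. The elements $gh_0$ span $\Lambda$, so $\overline b_1$ vanishes on $e_T\overline\sigma$. The lemma now follows from \eqref{eq:kernel}.
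\end{proof}

\begin{lemma}\label{lem:nonzero}
The element $\xi=e_\psi e_Te_We_T$ is non-zero in $k[G]$.
\end{lemma}

\begin{proof}
Let $G$ act by fractional linear transformations on $\mathcal H=\F_{p^2}\setminus\F_p$. We show that $\xi$ is non-zero on the permutation module $k[\mathcal H]$. The group $T$ fixes two conjugate points $\tau_0$ and $\overline\tau_0$. In the coordinate
\[
y=\frac{\tau-\tau_0}{\tau-\overline\tau_0}
\]
it acts as multiplication by the $p+1$ elements of norm one. The set $\Nm(y)=1$ is $\mathbb P^1(\F_p)$.

The stabilizer of $\tau_0$ in $W\cong A_4$ is $W\cap T$, of order $3$. So $W\tau_0$ consists of $\tau_0$ and three other points, which are permuted cyclically by $W\cap T$. These three points are not fixed by $T$, and they lie in one $T$-orbit. This orbit is a circle
\[
\mathcal C=\{\tau\in\mathcal H:\Nm(\tau-\tau_0)=\delta\Nm(\tau-\overline\tau_0)\},\qquad\delta\in\F_p\setminus\{0,1\},
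\]
with $p+1$ points. Therefore
\begin{equation}\label{eq:circle}
e_Te_We_T[\tau_0]=\frac14[\tau_0]+\frac3{4(p+1)}\sum_{\tau\in\mathcal C}[\tau].
\end{equation}

The orbits of $N$ are the lines $\tau+\F_p$, and $N$ acts simply transitively on each of them. On such a line, the equation of $\mathcal C$ is quadratic with leading coefficient $1-\delta\neq0$. So each line meets $\mathcal C$ in at most two points. Consequently $\mathcal C$ meets at least two lines, and one of these, say $L$, does not contain $\tau_0$.

Choose $\tau\in\mathcal C\cap L$. By \eqref{eq:circle}, the part of $\xi[\tau_0]$ supported on $L$ is
\[
\frac{3\kappa}{4(p+1)}\,e_\psi[\tau],
\]
where $\kappa=1$ if $\mathcal C\cap L=\{\tau\}$, and $\kappa=1+\zeta^x$ if $\mathcal C\cap L=\{\tau,\tau+x\}$ with $x\neq0$. Since $p$ and $\ell$ are odd, $\zeta^x\neq-1$ in $k$. As $\ell>3$ and $e_\psi[\tau]\neq0$, this part is non-zero.
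\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cartan}]
Let $\sigma$ be an irreducible representation of $G$. If $\dim\sigma=1$, then $e_\psi\overline\sigma=0$. If $e_We_T\sigma=0$, then $e_We_T\overline\sigma=0$. In the remaining case, $e_\psi e_T\overline\sigma=0$ by Lemma~\ref{lem:vanish}. So $\xi$ annihilates every simple $k[G]$-module. Since $k[G]$ is semisimple, $\xi=0$ in $k[G]$. This contradicts Lemma~\ref{lem:nonzero}.
\end{proof}

\section{Proof of Theorem~\ref{thm:irred}}

Suppose that $E$ has full $2$-torsion and that $\rb_{E,p}$ is absolutely reducible. We must show that $j(E)=0$. These properties are unchanged by quadratic twisting, so we may take $E=E_{A,B,C}$.

By Propositions~\ref{prop:borel} and~\ref{prop:cartan}, $j(E)$ is integral. Hence no prime other than $2$ divides $ABC$. As $A,B,C$ are pairwise coprime, two of them are units. The third has absolute value at most $2$, so it is a unit or twice a unit.

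Suppose that it is twice a unit. Then the two units are equal, and $E$ is a quadratic twist of $Y^2=X^3-X$. The latter curve has complex multiplication by $\Z[i]$ and good reduction at $p$. Over $\overline\F_p$, its mod $p$ representation of $G_K$ is induced from a character of $G_{K(i)}$. On an inertia group above $p$, this character and its conjugate are $1$ and $\chi_p$ if $p\equiv1\pmod4$, and they are the two fundamental characters of level two if $p\equiv3\pmod4$. In both cases they are distinct. The induced representation is therefore irreducible, contrary to our assumption.

So $A,B,C$ are three units with sum zero. Then $A/B$ is a primitive cube root of unity, whence $c_4=0$ and $j(E)=0$. \qed

\section{Proof of Theorem~\ref{thm:fermat}}

We first show that the eigenforms predicted by Conjecture~\ref{conj:serre} do not exist.

\subsection{Eigenforms of level dividing $16$}
The group $\PGL_2(\OO_K)$ is the group of orientation-preserving symmetries of the tessellation of hyperbolic $3$-space by regular ideal tetrahedra. It has index two in the Coxeter group $[3,3,6]$. The vertex figure at $\infty$ is the tessellation of $\C$ by equilateral triangles with vertex set $\OO_K$.

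Let $\Theta$ be the normal closure in $\PGL_2(\OO_K)$ of the group of translations by $4\OO_K$. It is stable under complex conjugation, so it is normal in $[3,3,6]$. The quotient $[3,3,6]/\Theta$ is the automorphism group of the universal regular polytope $\{\{3,3\},\{3,6\}_{(4,0)}\}$. This polytope is known to be finite, with $640$ tetrahedra and $80$ vertices, and its group has order $15360$. See \cite[Section~11B]{MS}, where the dual polytope is listed, or \cite{Goe}. Thus
\begin{equation}\label{eq:index}
[\PGL_2(\OO_K):\Theta]=7680=2^9\cdot3\cdot5 .
\end{equation}

\begin{proposition}\label{prop:bianchi}
Let $\fN$ divide $16$, and let $\theta$ be a weight two mod $p$ eigenform of level $\fN$. Then no continuous irreducible representation $\rb:G_K\to\GL_2(\overline\F_p)$ with determinant $\chi_p$ satisfies \eqref{eq:attached}.
\end{proposition}

\begin{proof}
Let $Y$ be the Borel--Serre compactification of $Y_0(\fN)$, and take all cohomology with coefficients in $\overline\F_p$. The finite subgroups of $\PGL_2(\OO_K)$ have order prime to $p$. So $Y$ satisfies Poincar\'e--Lefschetz duality, and $H^1(Y)$ is the group of homomorphisms $\Gamma_0(\fN)\to\overline\F_p$.

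We claim that restriction $H^i(Y)\to H^i(\partial Y)$ is injective for all $i$. The elements of $\Theta$ are congruent to the identity modulo $4$. Conjugation by $\mathrm{diag}(1,4)$ therefore carries $\Theta$ to a subgroup $\Theta'$ of $\Gamma_0(16)\subset\Gamma_0(\fN)$. It has the same covolume as $\Theta$, so by \eqref{eq:index} its index in $\Gamma_0(\fN)$ divides $7680$ and is prime to $p$. A class in $H^1(Y)$ that vanishes on $\partial Y$ kills every unipotent element. Since $\Theta'$ is generated by unipotent elements, the class kills $\Theta'$, and so it is zero. This proves the claim for $i=1$. The kernels for $i=1$ and $i=2$ are dual to each other. The case $i=0$ is clear, and $H^i(Y)=0$ for $i\geq3$. The claim follows, and so $\theta$ occurs in $H^*(\partial Y)$.

Let $\fq=(\varpi)$ be a prime with $\varpi\equiv1\pmod{16p}$. We show that $T_\fq$ acts on $H^*(\partial Y)$ as multiplication by $2$. It suffices to check this on the cover of principal level $16$, whose degree divides $|\PGL_2(\OO_K/16\OO_K)|=60\cdot2^{18}$. There $T_\fq$ is given by the matrices of determinant $\varpi$ that are congruent to the identity modulo $16$. It therefore commutes with $\PGL_2(\OO_K)$, which is transitive on the cusps, and we need only consider the cusp $\infty$. As coset representatives we can take
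\[
\begin{pmatrix}\varpi&0\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&b\\0&\varpi\end{pmatrix},\quad b\in16\OO_K/16\varpi\OO_K .
\]
Hence $T_\fq$ acts on the cohomology of the boundary torus $\C/16\OO_K$ as $[\varpi]^*+[\varpi]_*$, where $[\varpi]$ is multiplication by $\varpi$. As $\varpi\equiv1\pmod p$, the map $[\varpi]^*$ is the identity. So is $[\varpi]_*$, because $[\varpi]_*[\varpi]^*=\Nm(\varpi)=1$ in $\overline\F_p$. Thus $\theta(T_\fq)=2$.

Now suppose that $\rb$ is as in the statement, and let $K'$ be the ray class field of $K$ of modulus $16p$. By Chebotarev's theorem, every element of $\rb(G_{K'})$ has trace $2$ and determinant $1$. So $\rb(G_{K'})$ is a normal $p$-subgroup of $\rb(G_K)$. Its space of fixed vectors is non-zero and $G_K$-stable, so by irreducibility $\rb(G_{K'})$ is trivial. Then $\rb$ has abelian image, which contradicts its irreducibility over $\overline\F_p$.
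\end{proof}

\subsection{Prime exponents $p\geq7$}
Let $(x,y,z)$ be a solution of \eqref{eq:fermat} with $n=p$. After scaling and permuting $(x,y,-z)$, we obtain pairwise coprime $a,b,c\in\OO_K$ with $a^p+b^p+c^p=0$ and $2\nmid ac$. Let $E$ be the Frey curve of Lemma~\ref{lem:frey}.

If $j(E)\neq0$, then $\rb_{E,p}$ is absolutely irreducible by Theorem~\ref{thm:irred}. By Lemma~\ref{lem:frey} and Conjecture~\ref{conj:serre}, it comes from an eigenform of level dividing $16$. This contradicts Proposition~\ref{prop:bianchi}.

Hence $j(E)=0$, that is, $a^{2p}+a^pb^p+b^{2p}=0$. It follows that $(a/b)^p$ and $(c/b)^p$ are the two primitive cube roots of unity. So $a/b$ and $c/b$ are roots of unity in $K$. Raising to the $p$-th power is an automorphism of $\mu_6$, and therefore $\{a/b,c/b\}=\{\omega,\omega^2\}$. This is the assertion for $n=p$.

\subsection{The remaining exponents}
For $n=3$ there are no solutions, by a theorem of Gauss \cite[\S13.4]{HW}. For $n=4$ there are none, since Aigner \cite{Aigner} showed that $\Q(\sqrt{-7})$ is the only quadratic field with a non-trivial solution. For $n=5$, Gross and Rohrlich \cite{GR} showed that all points of degree at most two lie on the line $x+y=z$. The assertion for $n=5$ then follows from the identity
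\[
(x+y)^5-x^5-y^5=5xy(x+y)(x^2+xy+y^2).
\]

Finally, let $(x,y,z)$ be a solution with any $n\geq3$. Then neither $3$ nor $4$ divides $n$, so $n$ has a prime factor $r\geq5$. The case of exponent $r$ shows that $(x/z)^{n/r}$ and $(y/z)^{n/r}$ are $-\omega$ and $-\omega^2$ in some order. Thus $x/z$ and $y/z$ are distinct roots of unity in $K$, and their $(n/r)$-th powers have order $6$. So they are $-\omega$ and $-\omega^2$ in some order, and $\gcd(n,6)=1$. Conversely, these values give a solution whenever $\gcd(n,6)=1$. \qed

\begin{remark}
Conjecture~\ref{conj:serre} was applied only to the mod $p$ representation of a Frey curve. Caraiani and Newton \cite{CN} proved that every elliptic curve over $K$ is modular. To make Theorem~\ref{thm:fermat} unconditional, it would therefore suffice to have the analogue of Ribet's level lowering theorem for mod $p$ eigenforms over $K$. We do not prove such a theorem here.
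\end{remark}

\begin{thebibliography}{KRZ16}

\bibitem[Aig34]{Aigner} A. Aigner, \emph{\"Uber die M\"oglichkeit von $x^4+y^4=z^4$ in quadratischen K\"orpern}, Jahresber. Deutsch. Math.-Verein. \textbf{43} (1934), 226--229.

\bibitem[CN23]{CN} A. Caraiani and J. Newton, \emph{On the modularity of elliptic curves over imaginary quadratic fields}, arXiv:2301.10509.

\bibitem[DK94]{DK} O. Debarre and M. J. Klassen, \emph{Points of low degree on smooth plane curves}, J. Reine Angew. Math. \textbf{446} (1994), 81--87.

\bibitem[DM97]{DM} H. Darmon and L. Merel, \emph{Winding quotients and some variants of Fermat's last theorem}, J. Reine Angew. Math. \textbf{490} (1997), 81--100.

\bibitem[FK26]{FK} N. Freitas and A. Kraus, \emph{Asymptotic Fermat over almost all real quadratic fields}, arXiv:2612.28053.

\bibitem[FKS20]{FKS} N. Freitas, A. Kraus and S. Siksek, \emph{Class field theory, Diophantine analysis and the asymptotic Fermat's last theorem}, Adv. Math. \textbf{363} (2020), 106964.

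\bibitem[FS15]{FS} N. Freitas and S. Siksek, \emph{The asymptotic Fermat's last theorem for five-sixths of real quadratic fields}, Compos. Math. \textbf{151} (2015), 1395--1415.

\bibitem[Goe15]{Goe} M. Goerner, \emph{Regular tessellation link complements}, Exp. Math. \textbf{24} (2015), 225--246.

\bibitem[GR78]{GR} B. H. Gross and D. E. Rohrlich, \emph{Some results on the Mordell--Weil group of the Jacobian of the Fermat curve}, Invent. Math. \textbf{44} (1978), 201--224.

\bibitem[Gro87]{Gross} B. H. Gross, \emph{Heights and the special values of $L$-series}, Number theory (Montreal, 1985), CMS Conf. Proc. \textbf{7}, 1987, 115--187.

\bibitem[HW79]{HW} G. H. Hardy and E. M. Wright, \emph{An introduction to the theory of numbers}, 5th ed., Oxford University Press, 1979.

\bibitem[JL70]{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. \textbf{114}, Springer, 1970.

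\bibitem[JM04]{JM} F. Jarvis and P. Meekin, \emph{The Fermat equation over $\Q(\sqrt2)$}, J. Number Theory \textbf{109} (2004), 182--196.

\bibitem[Kat04]{Kato} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem[Kat73]{Katz} N. M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Modular functions of one variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973, 69--190.

\bibitem[KL90]{KL} V. A. Kolyvagin and D. Yu. Logachev, \emph{Finiteness of the Shafarevich--Tate group and the group of rational points for some modular abelian varieties}, Leningrad Math. J. \textbf{1} (1990), 1229--1253.

\bibitem[KRZ16]{KRZ} E. Katz, J. Rabinoff and D. Zureick-Brown, \emph{Uniform bounds for the number of rational points on curves of small Mordell--Weil rank}, Duke Math. J. \textbf{165} (2016), 3189--3240.

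\bibitem[Maz78]{Mazur} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem[MS02]{MS} P. McMullen and E. Schulte, \emph{Abstract regular polytopes}, Encyclopedia Math. Appl. \textbf{92}, Cambridge University Press, 2002.

\bibitem[NT21]{NT} F. Najman and G. C. \c{T}urca\c{s}, \emph{Irreducibility of mod $p$ Galois representations of elliptic curves with multiplicative reduction over number fields}, Int. J. Number Theory \textbf{17} (2021), 1729--1738.

\bibitem[Par05]{Parent} P. Parent, \emph{Towards the triviality of $X_0^+(p^r)(\Q)$ for $r>1$}, Compos. Math. \textbf{141} (2005), 561--572.

\bibitem[Ser87]{Serre} J.-P. Serre, \emph{Sur les repr\'esentations modulaires de degr\'e $2$ de $\mathrm{Gal}(\overline{\Q}/\Q)$}, Duke Math. J. \textbf{54} (1987), 179--230.

\bibitem[Sil94]{Sil} J. H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Grad. Texts in Math. \textbf{151}, Springer, 1994.

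\bibitem[SS18]{SS} M. H. \c{S}eng\"un and S. Siksek, \emph{On the asymptotic Fermat's last theorem over number fields}, Comment. Math. Helv. \textbf{93} (2018), 359--375.

\bibitem[Tur18]{T1} G. C. \c{T}urca\c{s}, \emph{On Fermat's equation over some quadratic imaginary number fields}, Res. Number Theory \textbf{4} (2018), Paper No. 24.

\bibitem[Tur20]{T2} G. C. \c{T}urca\c{s}, \emph{On Serre's modularity conjecture and Fermat's equation over quadratic imaginary fields of class number one}, J. Number Theory \textbf{209} (2020), 516--530.

\bibitem[Wal85]{Wal} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compos. Math. \textbf{54} (1985), 173--242.

\bibitem[Wil95]{Wiles} A. Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. (2) \textbf{141} (1995), 443--551.

\end{thebibliography}

\end{document}
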